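\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divv}{\operatorname{div}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Rational limits and the ACC]
{Rationality of limits implies the ACC for minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Shokurov's conjecture on the accumulation points of minimal
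log discrepancies implies his conjecture on the ascending chain condition,
for every DCC set of coefficients with rational closure. It is enough to
know that, in each dimension, decreasing sequences of minimal log
discrepancies of canonical singularities have rational limits. We also show
that if minimal log discrepancies increase to a rational number, then, in
some fixed dimension, every rational number of an interval is the minimal
log discrepancy of canonical singularities of unbounded index.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Shokurov made three predictions about the minimal log discrepancies of a
given dimension~\cite{Sho88,Sho04}. They should be bounded by the dimension.
They should satisfy the ascending chain condition (ACC). For standard
coefficients, their non-zero accumulation points should be minimal log
discrepancies of lower dimension, and hence rational. Landi has proved the
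first prediction, together with lower semicontinuity~\cite{Lan26}. In view
of~\cite{Sho04}, the ACC alone would now give the termination of flips.

The ACC has been established for special classes of singularities. These
include surfaces~\cite{Ale93}, toric pairs~\cite{Bor97,Amb06}, exceptional
singularities~\cite{Mor18,HLS19}, singularities with local volume bounded
away from zero~\cite{HLQ24}, and bounded generalized sub-pairs~\cite{CL26}.
Moraga proved it near zero for singularities of regularity one, where he
also studied the accumulation points~\cite{Mor21}. Accumulation points are
usually treated as a finer question, to be taken up once the ACC is
available. We show that the logical order can be reversed, with no
restriction on the regularity or on the type of the singularities.

We call $\Lambda\subset[0,1]$ \emph{admissible} if it satisfies the
descending chain condition and its closure is contained in $\qq$. These are
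the coefficient sets of~\cite{Mor21}. They include all finite sets of
rational numbers and all hyperstandard sets. We write $\mathcal M(n,\Lambda)$
for the set of minimal log discrepancies at closed points of $n$-dimensional
log canonical pairs with coefficients in $\Lambda$. We write $\mathcal C_n$
for the corresponding set for canonical varieties without boundary.

\begin{introthm}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item For every $n$, every strictly decreasing sequence in $\mathcal C_n$
has a rational limit.
\item For every $n$ and every admissible $\Lambda$, the set
$\mathcal M(n,\Lambda)$ satisfies the ACC and all its accumulation points
are rational.
\end{enumerate}
In particular, the conjecture on accumulation points implies the ACC
conjecture for admissible coefficients.
\end{introthm}

Thus, a property of decreasing sequences rules out the increasing ones. The
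reason is that one increasing sequence with a rational limit can be
magnified until it fills an interval.

\begin{introthm}\label{thm:interval}
Let $\Lambda$ be admissible. Assume that a strictly increasing sequence in
$\mathcal M(n,\Lambda)$ has a rational limit. Then there are a positive
integer $d$ and a non-empty open interval $I$ with the following property.
For every $b\in I\cap\qq$, there are $d$-dimensional canonical singularities
with minimal log discrepancy $b$ and arbitrarily large Cartier index.
\end{introthm}

Both theorems come from an operation on singularities whose effect on the
minimal log discrepancy can be computed exactly. A \emph{standard germ} is a
klt germ with coefficients of the form $1-\frac1m$. Its \emph{spectrum} is
the set of log discrepancies of the $\zz$-valued divisorial valuations
centered at the closed point. For a real number $u$, let $\langle u\rangle$
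be the element of $(0,1]$ congruent to $u$ modulo $\zz$.

\begin{introthm}\label{thm:twist}
Consider an $n$-dimensional standard germ with spectrum $\Sigma$. Let
$k_1,\dots,k_p$ be integers and let $M_1,\dots,M_p$ be positive integers. Set
\[
\Phi(s):=s+\sum_{j=1}^p\frac{\langle k_js\rangle}{M_j}.
\]
Then there is a standard germ of dimension $n+p$ whose minimal log
discrepancy equals $\min_{s\in\Sigma}\Phi(s)$. Its spectrum contains
$\Phi(s)+\sum_j c_j/M_j$ for all $s\in\Sigma$ and $c_j\in\zz_{\geq0}$.
\end{introthm}

The dimension does not depend on the sizes of the $k_j$ and the $M_j$. We
may therefore let them tend to infinity along a sequence of singularities.

We derive consequences for two further conjectures of Shokurov. The
\emph{index conjecture} says that the dimension and the minimal log
discrepancy of a klt singularity bound the Cartier index of its canonical
divisor. The klt hypothesis cannot be dropped~\cite{NS26}.

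\begin{introcor}\label{cor:gaps}
The following statements are equivalent, and they follow from the index
conjecture for canonical singularities.
\begin{enumerate}
\item For every $n$, the set $\mathcal C_n$ is nowhere dense.
\item For every $n$, no strictly increasing sequence in $\mathcal C_n$
converges to an integer.
\item For every $n$ and every admissible $\Lambda$, no strictly increasing
sequence in $\mathcal M(n,\Lambda)$ converges to a rational number.
\end{enumerate}
\end{introcor}

The other conjecture is the boundedness of $(\epsilon,N)$-complements. It is
known for surfaces~\cite{CH21}. The weaker form, which only asks for a klt
complement, is the subject of~\cite{OAI26}. We need the strong form only for
germs without boundary.

\begin{introcor}\label{cor:complements}
Assume that for every $n$ and every real $\epsilon>0$ there is a positive
integer $N$ with the following property: each $n$-dimensional canonical germ
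$(X;x)$ with $\mld(X;x)\geq\epsilon$ carries a divisor $B\geq0$ such that
$N(K_X+B)$ is Cartier and $\mld(X,B;x)\geq\epsilon$. Then
$\mathcal M(n,\Lambda)$ satisfies the ACC for every $n$ and every admissible
$\Lambda$.
\end{introcor}

We do not prove the ACC conjecture itself. Our constructions raise the
dimension, so the implications above relate statements in all dimensions.
They do not cover irrational coefficients.

The closest precedent is the work of Koll\'ar~\cite{Kol08} and of de Fernex
and Musta\c{t}\u{a}~\cite{dFM09} on log canonical thresholds of smooth
varieties. There, limits are shown to be rational, and adding variables
reduces the ACC to a gap below one. That gap needs a separate proof, whereas
here Theorem~\ref{thm:interval} obtains the gaps from rationality. The
computation behind Theorem~\ref{thm:twist} is a form of Reid's age
formula~\cite{Rei87}, applied to a singular index one cover. A contradiction
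between a continuum of limits of log discrepancies and a countable set also
drives the proof of termination with scaling in~\cite{HW26}, which builds on
preprints of OpenAI.

\section{Preliminaries}

This section fixes notation and collects the results that we use. The ground
field $\kk$ is algebraically closed of characteristic zero. We
follow~\cite{KM98,Kol13} for the singularities of pairs.

\subsection{Germs and valuations}
A \emph{germ} $(X,B;x)$ consists of a normal variety $X$ of positive
dimension, a closed point $x$, and an effective $\qq$-divisor $B$ such that
$K_X+B$ is $\qq$-Cartier. We freely replace $X$ with an affine neighborhood
of $x$. The \emph{index} of the germ is the least $r>0$ such that $r(K_X+B)$
is a Cartier divisor near $x$.

\begin{definition}
A \emph{divisorial valuation} over $X$ is a valuation $v=c\cdot\ord_E$,
where $E$ is a prime divisor over $X$ and $c\in\qq_{>0}$. It is
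\emph{integral} if $c\in\zz$, that is, if its values are integers. Its log
discrepancy is $A_{X,B}(v):=c\cdot a_E(X,B)$, where $a_E(X,B)$ is the log
discrepancy of $E$. The \emph{spectrum} of a log canonical germ is the set
of numbers $A_{X,B}(v)$ with $v$ integral and centered at $x$. The least
element of the spectrum is $\mld(X,B;x)$. We denote by $\mathcal S_n$ the
set of minimal log discrepancies of $n$-dimensional standard germs.
\end{definition}

The spectrum of a germ of index $r$ is contained in $\frac1r\zz$.

\subsection{Quotients and products}
The first lemma is the ramification formula; see the proof
of~\cite[Proposition 5.20]{KM98} and~\cite[Section 2.3]{Kol13}.

\begin{lemma}\label{lem:quotient}
Let a finite group $\Gamma$ act faithfully on an affine pair $(V,\Delta)$.
Let $\pi\colon V\to X$ be the quotient, and define $B$ by
$K_V+\Delta=\pi^*(K_X+B)$. Restriction to $\kk(X)$ maps the divisorial
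valuations over $V$ onto those over $X$, and
\[
A_{V,\Delta}(w)=A_{X,B}(w|_{\kk(X)}).
\]
If $\Delta=0$, then $B$ has standard coefficients. If the action is free in
codimension one, then $B$ and $\Delta$ have the same coefficients.
\end{lemma}

We assign log discrepancy zero to the trivial valuation.

\begin{lemma}\label{lem:product}
Let $V$ be a normal variety with $K_V$ $\qq$-Cartier, and let
$u_1,\dots,u_p$ be the coordinates of $\A^p$. Let $w$ be a divisorial
valuation over $V\times\A^p$, and let $w_0$ be its restriction to $\kk(V)$.
Then $w_0$ is trivial or divisorial, and
\[
A_{V\times\A^p}(w)\geq A_V(w_0)+\sum_j w(u_j).
\]
Conversely, given a divisorial valuation $w_0$ over $V$ and
$\theta\in\qq_{>0}^p$, the \emph{Gauss extension}
\[
w\Big(\sum_m f_mu^m\Big):=\min_m\big(w_0(f_m)+m\cdot\theta\big)
\]
is divisorial, and equality holds for it.
\end{lemma}

\begin{proof}
The restriction is trivial or divisorial by~\cite[Lemma 4.1]{BHJ17}. Suppose
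that $w_0=c\cdot\ord_E$, with $E$ a divisor on a smooth model $Y$ of $V$.
The center of $w$ on $Y\times\A^p$ lies over the generic point of $E$. Hence
\[
A_{V\times\A^p}(w)=A_{Y\times\A^p}(w)+c\,(a_E(V)-1).
\]
Near this center, $E\times\A^p+\sum_j\divv(u_j)$ has simple normal
crossings. So $A_{Y\times\A^p}(w)\geq c+\sum_jw(u_j)$, which gives the
inequality. If $w_0$ is trivial, the same argument applies without $E$.
Finally, the Gauss extension is the monomial valuation with rational weights
$(c,\theta)$ at the generic point of $E\times\{0\}$. It is divisorial, and
its log discrepancy on $Y\times\A^p$ is $c+\sum_j\theta_j$.
\end{proof}

\subsection{Known results}
We quote the following statements.

\begin{theorem}\label{thm:known}
Let $(X,B)$ be an $n$-dimensional log canonical pair.
\begin{enumerate}
\item \cite[Corollary 1.4]{Lan26} We have $\mld(X,B;x)\leq n$ at every
closed point $x$.
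\item \cite[Proposition 2.1]{Amb99} Let $W\subsetneq X$ be a subvariety. For
a general closed point $y\in W$, the number $\mld(X,B;y)-\dim W$ is the
least log discrepancy of a divisor with center $W$.
\item \cite[Theorem 3.1]{KK10} There is a projective crepant birational
morphism $(Y,B_Y)\to(X,B)$ such that $(Y,B_Y)$ is $\qq$-factorial and dlt,
and every exceptional divisor has coefficient one in $B_Y$.
\item \cite[Theorem 18.22]{Kol92} If $X$ is $\qq$-factorial, the
coefficients of the components of $B$ through a given point add up to at
most $n$.
\item \cite[Theorem 1.1]{HMX14} Fix $n$ and a DCC set containing the
coefficients of $B$. The log canonical thresholds of non-zero effective
$\qq$-Cartier Weil divisors with respect to all such pairs $(X,B)$ form an
ACC set.
\end{enumerate}
\end{theorem}

\section{Twists of standard germs}

We prove Theorem~\ref{thm:twist} and work out three instances of it. The
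germ provided by the theorem will be called the \emph{twist} by
$(k_1,M_1),\dots,(k_p,M_p)$.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $(X,B;x)$ be the given germ and let $r$ be its index. Choose a rational
$n$-form $\omega$, set $K_X=\divv(\omega)$, and shrink $X$ so that
$r(K_X+B)=\divv(\varphi)$. Let $\pi\colon V\to X$ be the normalization of
$X$ in $\kk(X)(y)$, where $y^r=\varphi$. By the minimality of $r$, this
extension has degree $r$, with Galois group $\mu_r$. The ramification index
over a prime divisor of coefficient $1-\frac1m$ in $B$ is $m$. Thus
$K_V=\pi^*(K_X+B)=\divv(y)$. So $V$ is klt and $K_V$ is Cartier.

For an integral valuation $v=c\cdot\ord_E$ over $X$, we have
\[
A_{X,B}(v)=c\,(1+\ord_E\omega)-\tfrac1r v(\varphi).
\]
Therefore every extension $w_0$ of $v$ to $\kk(V)$ satisfies
\begin{equation}\label{eq:congruence}
w_0(y)\equiv-A_{X,B}(v)\pmod\zz.
\end{equation}

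The group
\[
\Gamma:=\{(\zeta,\lambda_1,\dots,\lambda_p)\in\mu_r\times(\kk^*)^p\mid
\zeta^{k_j}\lambda_j^{M_j}=1\text{ for all }j\}
\]
has order $rM_1\cdots M_p$. It acts faithfully on $V\times\A^p$ by
$y\mapsto\zeta y$ and $u_j\mapsto\lambda_ju_j$. It permutes the points of
$\pi^{-1}(x)\times\{0\}$ transitively. Let $(X',B')$ be the quotient pair,
and let $x'$ be the image of these points. By Lemma~\ref{lem:quotient},
$(X',B';x')$ is a standard germ. The functions $t_j:=y^{k_j}u_j^{M_j}$ are
invariant, and $\kk(V\times\A^p)$ has degree at most $|\Gamma|$ over
$\kk(X)(t_1,\dots,t_p)$. Hence
\[
\kk(X')=\kk(X)(t_1,\dots,t_p).
\]

Let $v'$ be an integral valuation centered at $x'$, and extend it to a
valuation $w$ over $V\times\A^p$. Its restriction $v$ to $\kk(X)$ is
integral and centered at $x$, so $s:=A_{X,B}(v)$ belongs to $\Sigma$. As
$w(t_j)\in\zz$, the congruence~\eqref{eq:congruence} gives
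$M_jw(u_j)\equiv k_js$ modulo $\zz$. Since $w(u_j)>0$, we get
$w(u_j)\geq\langle k_js\rangle/M_j$. Lemmas~\ref{lem:quotient}
and~\ref{lem:product} now show that $A_{X',B'}(v')\geq\Phi(s)$.

Conversely, let $v$ be integral and centered at $x$, with $A_{X,B}(v)=s$.
Extend it to a valuation $w_0$ over $V$. Let $w$ be the Gauss extension of
$w_0$ with
\[
w(u_j)=\frac{\langle k_js\rangle+c_j}{M_j}.
\]
Then $w(t_j)\in\zz$ by~\eqref{eq:congruence}. Distinct monomials in the
$t_j$ involve distinct monomials in the $u_j$. So, for $f_m\in\kk(X)$,
\[
w\Big(\sum_m f_mt^m\Big)=\min_m\big(v(f_m)+w(t^m)\big)\in\zz.
\]
Thus $w|_{\kk(X')}$ is integral and centered at $x'$. By the same two
lemmas, its log discrepancy is $\Phi(s)+\sum_jc_j/M_j$.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Let $a\in\mathcal S_n$ and let $R$ be a positive integer. There is a
standard germ of dimension $n+1$ with minimal log discrepancy
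\[
b:=\frac{\lfloor Ra\rfloor+1}{R}
\]
whose spectrum contains $b+\frac1R$.
\end{lemma}

\begin{proof}
Twist by $(-R,R)$. Then $\Phi(s)=(\lfloor Rs\rfloor+1)/R$. This function is
non-decreasing, so its minimum on the spectrum is attained at $s=a$.
\end{proof}

\begin{lemma}[Removing the boundary]\label{lem:canonical}
Consider an $n$-dimensional standard germ with spectrum $\Sigma$ and minimal
log discrepancy $a\notin\zz$. There is a canonical germ without boundary, of
dimension $n+2$, with minimal log discrepancy $a+1$. Its index $r'$
satisfies $r'\Sigma\subset\zz$.
\end{lemma}

\begin{proof}
Twist by $(1,1),(-1,1)$, and keep the notation from the proof of
Theorem~\ref{thm:twist}. We have $\Phi(s)=s+1$ for $s\notin\zz$, and
$\Phi(s)=s+2$ for $s\in\zz$. So the minimal log discrepancy is $a+1$. The new
spectrum contains $\Phi(\Sigma)$, which gives the claim on the index. The
group $\Gamma\simeq\mu_r$ acts on both $u_1$ and $u_2$ by faithful
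characters. It therefore acts freely outside $V\times\{0\}$, and $B'=0$.

Let $E$ be any prime divisor over $X'$, and extend $\ord_E$ to a valuation
$w$ over $V\times\A^2$. Note that $\kk(V\times\A^2)=\kk(X')(y)$ with
$y^r=\varphi$. If $w(y)\in\zz$, then $r$ divides $\ord_E\varphi$, so this
extension is unramified at $E$ and $w$ is integral. As $V\times\A^2$ is klt
with Cartier canonical divisor, $a_E(X')$ is a positive integer. If
$w(y)\notin\zz$, then $w(u_1)\equiv-w(y)$ and $w(u_2)\equiv w(y)$ are positive
numbers whose sum is an integer. Lemma~\ref{lem:product} then gives
$a_E(X')\geq1$. Hence $X'$ is canonical.
\end{proof}

\begin{example}
Let $s_1=3$ and $s_{i+1}=s_i^2-s_i+1$. Give the coordinate hyperplanes of
$\A^n$ the coefficients $1-\frac1{s_i}$. The minimal log discrepancy at the
origin is $\sum_{i\leq n}\frac1{s_i}=\frac12-\frac1R$, where $R=s_{n+1}-1$.
The two lemmas produce a canonical germ of dimension $n+3$, with minimal log
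discrepancy $\frac32$, whose index is divisible by $R$. A small gap has been
converted into a large index.
\end{example}

In the next twist, the first variable discards the part of the spectrum that
is not below $a$. The second one magnifies the part that is left.

\begin{proposition}[Magnification]\label{prop:dense}
Let $a\in\frac1q\zz$, where $q$ is a positive integer. Assume that $a$ is a
limit of elements of $\mathcal S_n$ smaller than $a$. Then the closure of
$\mathcal S_{n+2}$ contains $[a,a+\frac1{2q}]$.
\end{proposition}

\begin{proof}
Take a standard germ with spectrum $\Sigma$ and minimal log discrepancy
$a-\delta$, where $0<\delta<\frac1{2q^2}$. Let $k$ be an integer with
$2q\leq k<\frac1{q\delta}$. Twist by $(-q,1),(kq,2q)$, so that
\[
\Phi(s)=s+\langle-qs\rangle+\frac{\langle kqs\rangle}{2q}.
\]

First, let $s=a+t$ with $t\geq0$. If $t\geq\frac1q$, then
$\Phi(s)>a+\frac1q$. If $t<\frac1q$, then $\langle-qs\rangle=1-qt$, and again
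\[
\Phi(s)>a+1-(q-1)t\geq a+\tfrac1q.
\]
Next, let $s=a-t$ with $0<t\leq\delta$. Then $\langle-qs\rangle=qt$ and
$\langle kqs\rangle=1-kqt$. Therefore
\[
\Phi(s)=a+\frac1{2q}-\Big(\frac k2-q+1\Big)t.
\]
The factor in parentheses is positive. So the minimum of $\Phi$ on $\Sigma$
is attained at $a-\delta$, and
\[
a+\frac1{2q}-\Big(\frac k2-q+1\Big)\delta\in\mathcal S_{n+2}.
\]
As $k$ varies, these numbers form an arithmetic progression with step
$\delta/2$. Its largest term is $a+\frac1{2q}-\delta$, and its smallest term
is at most $a+q\delta$. We conclude by letting $\delta$ tend to zero.
\end{proof}

\section{Limits of minimal log discrepancies}

We now pass from admissible coefficients to standard ones, and prove the
remaining statements of the introduction. The following lemma trades a
coefficient for several standard coefficients in higher dimension.

\begin{lemma}\label{lem:standard}
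Let $(X,B;x)$ be an $n$-dimensional $\qq$-factorial klt germ. Write
$B=\sum_{j=1}^hc_jD_j$, where the $D_j$ are distinct prime divisors through
$x$. Assume that
\[
c_j=1-\sum_{l=1}^{s_j}\frac1{e_{jl}}\geq0
\]
for some positive integers $s_j$ and $e_{jl}$. Then
$\mld(X,B;x)\in\mathcal S_{n+N}$, where $N=\sum_j(s_j-1)$.
\end{lemma}

\begin{proof}
Shrink $X$ so that $r_jD_j=\divv(\varphi_j)$ for some integers $r_j>0$. Let
$\widetilde X$ be the normalization of $X$ in a field generated over
$\kk(X)$ by roots $f_j$ of the equations $f_j^{r_j}=\varphi_j$. The cover
$\widetilde X\to X$ is Galois and \'etale in codimension one. Its group
$\Gamma$ acts on each $f_j$ by a character, and $\divv(f_j)$ is the
pull-back of $D_j$. Define
\[
V:=\Big\{\sum_{l=1}^{s_j}z_{jl}=f_j\text{ for all }j\Big\}
\subset\widetilde X\times\prod_j\A^{s_j},\qquad
\Delta:=\sum_{j,l}\Big(1-\frac1{e_{jl}}\Big)\divv(z_{jl}).
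\]
Omitting any one of the coordinates $z_{jl}$ for each $j$ identifies $V$
with $\widetilde X\times\A^N$. The divisors $\divv(z_{jl})$ are reduced and
have no common components, so $\Delta$ has standard coefficients.

Let $\Gamma$ act on $z_{jl}$ by the character of $f_j$. The action on $V$ is
free in codimension one, so the quotient pair $(X',B')$ has standard
coefficients. Its function field is generated over $\kk(X)$ by the ratios
$z_{jl}/f_j$. Let $x'\in X'$ be the image of the points over $x$ at which
all the $z_{jl}$ vanish.

Let $w$ be a divisorial valuation over $V$. Let $w_0$ and $v$ be its
restrictions to $\kk(\widetilde X)$ and $\kk(X)$. If $w_0$ is trivial, then
$A_{V,\Delta}(w)>0$, because $\Delta$ has simple normal crossings and
coefficients less than one over the generic point of $\widetilde X$.
Otherwise, set $m_j:=\min_lw(z_{jl})$, so that $0\leq m_j\leq w_0(f_j)$.
For each $j$, omit a coordinate that attains this minimum.
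Lemma~\ref{lem:product} gives
\begin{align*}
A_{V,\Delta}(w)
&\geq A_{\widetilde X}(w_0)+\sum_j\Big(\sum_l\frac{w(z_{jl})}{e_{jl}}-m_j\Big)\\
&\geq A_{\widetilde X}(w_0)-\sum_jc_jm_j\\
&\geq A_{\widetilde X}(w_0)-\sum_jc_jw_0(f_j)=A_{X,B}(v).
\end{align*}
Hence $(X',B')$ is klt. If $w|_{\kk(X')}$ is integral and centered at $x'$,
then $v$ is integral and centered at $x$. So
$\mld(X',B';x')\geq\mld(X,B;x)$.

For the opposite inequality, let $v$ compute $\mld(X,B;x)$, and extend it to
a valuation $w_0$ over $\widetilde X$. Let $w$ be the Gauss extension with
$w(z_{jl})=w_0(f_j)>0$ for $l<s_j$. Then $w(z_{js_j})=w_0(f_j)$ as well, and
the three inequalities above are equalities. The value of $w$ on a
polynomial over $\kk(X)$ in the ratios $z_{jl}/f_j$, $l<s_j$, is the least
value of $v$ on its coefficients. Thus $w|_{\kk(X')}$ is integral. It is
centered at $x'$, which finishes the proof.
\end{proof}

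\begin{proposition}\label{prop:reduction}
Let $\Lambda$ be admissible, and let $a_i\in\mathcal M(n,\Lambda)$ be a
sequence with limit $a>0$. Then there are integers $d\geq1$ and $e\geq0$,
and a sequence $a_i'\in\mathcal S_d$ with limit $a+e$. If $a_i<a$ for all
$i$, then we can arrange that $a_i'<a+e$ for all $i$.
\end{proposition}

\begin{proof}
Write $a_i=\mld(X_i,B_i;x_i)$. We may assume that $1\in\Lambda$. We pass to
subsequences without changing the notation.\\

\textit{Step 1:} We reduce to the case in which $X_i$ is $\qq$-factorial and
klt.\\

Let $(Y_i,B_{Y_i})$ be given by Theorem~\ref{thm:known}(3). The variety
$Y_i$ is $\qq$-factorial and klt. Let $W_i\subset Y_i$ be the center of a
divisor computing $a_i$. Every divisor with center $W_i$ has center $x_i$ on
$X_i$, so the least log discrepancy of such a divisor is $a_i$. By
Theorem~\ref{thm:known}(2), the minimal log discrepancy at a general closed
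point of $W_i$ is $a_i+\dim W_i$. We may assume that $e:=\dim W_i$ is
constant. We replace the original germs with these ones, and $a$ with
$a+e$.\\

\textit{Step 2:} We pass to the limit in the coefficients.\\

Shrink $X_i$ so that all components of $B_i$ contain $x_i$. The positive
elements of $\Lambda$ are bounded away from zero. By
Theorem~\ref{thm:known}(4), we may write $B_i=\sum_{j=1}^hb_{ij}D_{ij}$,
with distinct prime divisors $D_{ij}$, with $b_{ij}>0$, and with $h$
independent of $i$. By the descending chain condition, we may assume that
each $b_{ij}$ is non-decreasing in $i$. Its limit $b_j$ is rational, since
$\Lambda$ is admissible.

We claim that $(X_i,\overline B_i)$ is log canonical for $i\gg0$, where
$\overline B_i:=\sum_jb_jD_{ij}$. We raise the coefficients one at a time.
Suppose that the first $j-1$ have been raised to their limits, and that the
pair is still log canonical for $i\gg0$. The log canonical threshold of
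$D_{ij}$ with respect to the rest of the boundary is then at least $b_{ij}$.
These thresholds lie in an ACC set by Theorem~\ref{thm:known}(5). As
$b_{ij}\to b_j$, they are at least $b_j$ for $i\gg0$. This proves the
claim.\\

\textit{Step 3:} We replace the differences $\eta_{ij}:=b_j-b_{ij}$ with
reciprocals of integers.\\

Let $v_i$ be an integral valuation computing $a_i$. Choose numbers
$\epsilon_i>0$ tending to zero, with $\epsilon_i<a-a_i$ whenever $a_i<a$. If
$\eta_{ij}>0$, set $m_{ij}:=\lceil1/\eta_{ij}\rceil$. For the other indices
$j$, choose integers $m_{ij}\geq i$ so large that
\[
\sum_{j:\,\eta_{ij}=0}\frac{v_i(D_{ij})}{m_{ij}}<\epsilon_i.
\]
In both cases $m_{ij}\to\infty$. Define
\[
B_i':=\sum_j\Big(b_j-\frac1{m_{ij}}\Big)D_{ij},\qquad
a_i':=\mld(X_i,B_i';x_i).
\]
For $i\gg0$ the divisor $B_i'$ is effective. The pair $(X_i,B_i')$ is klt,
because $X_i$ is klt, $(X_i,\overline B_i)$ is log canonical, and every
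coefficient of $\overline B_i$ has been lowered. We have
\begin{align*}
A_{X_i,B_i}(v)&=A_{X_i,\overline B_i}(v)+\sum_j\eta_{ij}\,v(D_{ij}),\\
A_{X_i,B_i'}(v)&=A_{X_i,\overline B_i}(v)+\sum_j\frac{v(D_{ij})}{m_{ij}},
\end{align*}
and all the terms on the right are non-negative. Evaluating at $v_i$ gives
$a_i'<a_i+\epsilon_i$. Let $\rho_i$ be the minimum of $1$ and of the numbers
$1/(m_{ij}\eta_{ij})$ with $\eta_{ij}>0$. Then $\rho_i\to1$, and
$A_{X_i,B_i'}\geq\rho_iA_{X_i,B_i}$. Hence
\[
\rho_ia_i\leq a_i'<a_i+\epsilon_i.
\]
So $a_i'\to a$, and $a_i'<a$ whenever $a_i<a$.\\

\textit{Step 4:} We pass to standard coefficients.\\

Write $b_j=p_j/q_j$ with positive integers $p_j\leq q_j$. The coefficient of
$D_{ij}$ in $B_i'$ equals
\[
1-(q_j-p_j)\frac1{q_j}-\frac1{m_{ij}}.
\]
Thus Lemma~\ref{lem:standard} applies with $s_j=q_j-p_j+1$. It shows that
$a_i'\in\mathcal S_d$ for $d=n+\sum_j(q_j-p_j)$, which is independent
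of~$i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
By Proposition~\ref{prop:reduction}, there are an integer $d_0$ and a
rational number $a$ which is a limit of smaller elements of
$\mathcal S_{d_0}$. Let $q$ be the denominator of $a$, and set
$J:=(a,a+\frac1{2q})$. This interval contains no integer. By
Proposition~\ref{prop:dense}, the set $\mathcal S_{d_0+2}\cap J$ is dense in
$J$.

Fix $b\in J\cap\qq$, and let $R$ be any positive multiple of the denominator
of $b$. Choose an element of $\mathcal S_{d_0+2}$ in $[b-\frac1R,b)$.
Lemma~\ref{lem:round} turns it into a standard germ of dimension $d_0+3$,
with minimal log discrepancy exactly $b$, whose spectrum contains
$b+\frac1R$. Lemma~\ref{lem:canonical} then gives a canonical germ of
dimension $d_0+5$ with minimal log discrepancy $b+1$. Its index $r'$
satisfies $r'b\in\zz$ and $r'(b+\frac1R)\in\zz$, so $R$ divides $r'$. The
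theorem holds with $d=d_0+5$ and $I=J+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\mathcal C_n\subset\mathcal M(n,\{0\})$, statement (2) implies (1).
Assume (1).

Suppose that $\mathcal M(n,\Lambda)$ has an irrational accumulation point.
By Proposition~\ref{prop:reduction}, some sequence $a_i'\in\mathcal S_d$ has
an irrational limit $a$. Fix a positive integer $R$. As $Ra\notin\zz$, we
have $\lfloor Ra_i'\rfloor=\lfloor Ra\rfloor$ for $i\gg0$. By
Lemma~\ref{lem:round},
\[
b_R:=\frac{\lfloor Ra\rfloor+1}{R}\in\mathcal S_{d+1}.
\]
We have $a<b_R<a+\frac1R$. In particular $b_R\notin\zz$ for $R\gg0$, and then
$b_R+1\in\mathcal C_{d+3}$ by Lemma~\ref{lem:canonical}. A subsequence of
these numbers decreases strictly to the irrational number $a+1$. This
contradicts (1). So all accumulation points of $\mathcal M(n,\Lambda)$ are
rational.

Suppose now that $\mathcal M(n,\Lambda)$ contains a strictly increasing
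sequence. It is bounded by Theorem~\ref{thm:known}(1), and its limit is
rational by the previous paragraph. By Theorem~\ref{thm:interval}, some
$\mathcal C_d$ contains all the rational numbers of a non-empty open
interval. It therefore contains a strictly decreasing sequence with
irrational limit. This again contradicts (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
Statement (3) contains (2). It also implies (1), since a set that is dense
in an interval approaches the rational interior points of that interval from
below.

Assume that (3) fails, and take $d$ and $I$ from Theorem~\ref{thm:interval}.
Then both (1) and the index conjecture fail in dimension $d$. It remains to
see that (2) fails. Choose $b\in I\cap\qq$ and positive integers $j,q$ such
that $m:=b+\frac jq$ is an integer. Twisting by $j$ copies of $(0,q)$ adds
$\frac jq$ to the minimal log discrepancy. So $\mathcal S_{d+j}$ contains all
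rational numbers near $m$. By Lemma~\ref{lem:canonical}, the set
$\mathcal C_{d+j+2}$ contains a strictly increasing sequence with limit
$m+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complements}]
We check statement (1) of Theorem~\ref{thm:main}. Suppose that the numbers
$\mld(X_i;x_i)\in\mathcal C_n$ decrease to an irrational number $\epsilon$.
Then $\epsilon>0$. Let $N$ and $B_i$ be given by the hypothesis for this $n$
and $\epsilon$. The number $\mld(X_i,B_i;x_i)$ lies in $\frac1N\zz$ and is at
least $\epsilon$. Hence
\[
\mld(X_i;x_i)\geq\mld(X_i,B_i;x_i)\geq\frac{\lceil N\epsilon\rceil}{N}>\epsilon
\]
for every $i$. This contradicts the convergence to $\epsilon$.
\end{proof}

\end{document}
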